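\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IZFR}{\mathrm{IZF}_{\mathrm{R}}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ngt}{\mathrm{neg}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\ein}{\in^{\circ}}
\newcommand{\lands}{\mathrel{\rhd}}
\newcommand{\conv}{{\downarrow}}
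\newcommand{\rz}[1]{\lVert #1 \rVert}
\newcommand{\pr}[1]{\langle #1 \rangle}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title[Collection is not interpretable from Replacement]{Collection is not interpretable from Replacement \\ in intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that intuitionistic Zermelo--Fraenkel set theory with Collection has no relative interpretation in the same theory with Replacement, assuming only that $\ZF$ is consistent.
Nor does the Replacement theory admit any double-negation interpretation of $\ZF$ with standard natural numbers.

This settles the comparison between the two theories as regards interpretability.
It does not decide whether they are equiconsistent.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
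\tableofcontents

\section*{Introduction}

In 1985, Friedman and \v{S}\v{c}edrov \cite{FS85} showed that the two usual axiomatisations of $\ZF$ come apart over intuitionistic logic.
Myhill's theory $\IZFR$, based on Replacement, has the existence property \cite{Myh73}; the theory $\IZF$, based on Collection, does not; so Replacement does not imply Collection.
Since $\IZF$ is equiconsistent with $\ZF$ \cite{Fri73a}, this leads to a long-standing problem (see \cite{Rat05}):

\begin{quote}
Does $\IZFR$ have the same strength as $\IZF$?
\end{quote}

Underivability alone does not answer this.
$\ZF$ does not prove the axiom of choice, but it defines an inner model of it.
Likewise, $\IZF$ can be rebuilt inside versions of itself lacking Extensionality or $\in$-Induction.
One might hope to recover Collection in the same way, by shrinking the universe or by redefining membership and equality.
We show that no such construction exists.

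\begin{maintheorem}
Suppose that $\ZF$ is consistent.
\begin{enumerate}
\item There is a finite fragment of $\IZF$ with no relative interpretation in $\IZFR$, even with parameters.
\item There is a finite fragment of $\ZF$ with no double-negation interpretation in $\IZFR$ whose natural numbers are standard.
\end{enumerate}
Both statements persist if $\IZFR$ is extended by the negative translations of any set of arithmetical sentences consistent with $\ZF$.
\end{maintheorem}

So when strength is measured by interpretability, $\IZFR$ is strictly weaker than $\IZF$.
The problem is more often posed for consistency strength, where the conjecture is that $\ZF$ proves $\IZFR$ consistent.
We do not settle that conjecture; Section~\ref{sec:comparison} explains the difference.

\subsection*{Proof sketch}

Suppose that $\IZFR$ interprets $\IZF$.
The plan is to build a model of $\IZFR$ in a fixed finite fragment $W$ of $\ZF$, run the interpretation inside it, and come out with a model of $W$, against G\"odel's second incompleteness theorem.

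There is a natural candidate for the model.
Take the definable sets of classical set theory, and glue a new root beneath them: a set at the root is a definable set together with an arbitrary collection of root sets lying over its provable members.
Replacement holds there for a simple reason: the set it asks for is unique, hence definable, and so the root has a set lying over it.
The construction needs just one substantial hypothesis, that provable membership between definable sets is well-founded.

Unfortunately, this model is no use as it stands.
To extract a classical structure from an intuitionistic one we use double negation, and double negation discards the root.

So we apply a form of number realizability inside the glued model.
Let $U$ be a proposition true everywhere except at the root.
We ask a realizer to give correct answers whenever it halts, but excuse it from halting when $U$ holds.
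A negation is then realized just when the negated formula has no realizer at the root, so double negation now sees the root.
The main point to check is that this realizability validates Replacement without any use of Collection.

Realizability has a second benefit: decidable predicates become recursive.
By Tennenbaum's argument, any interpreted model of $\IZF$ therefore has standard natural numbers, and Friedman's negative translation turns it into a classical $\omega$-model of $W$.

It remains to account for the well-foundedness hypothesis, which $W$ cannot prove.
It is a $\Pi^1_1$ sentence, so if true, it holds in every $\omega$-model.
Thus $W$ together with the hypothesis proves its own consistency, and is inconsistent.
But by compactness we need only glue over a finite fragment of set theory, and for a finite fragment the hypothesis is a theorem of $\ZF$, by reflection.
So $\ZF$ is inconsistent.

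\subsection*{Outline}

Section~\ref{sec:prelims} fixes the theories and the notions of interpretation, and recalls an intensional set theory which we use twice.
Section~\ref{sec:realizability} develops the realizability interpretation in $\IZFR$ (Theorem~\ref{thm:realized}).
Section~\ref{sec:gluing} constructs the glued model, and combines it with realizability (Proposition~\ref{prop:henkin-exists}).
Section~\ref{sec:endgame} extracts $\omega$-models and proves the main result (Theorem~\ref{thm:main}).
We close with a discussion of consistency strength and of related work.

\section{Preliminaries} \label{sec:prelims}

Our metatheory is $\ZF$.
We write $\vdash$ for intuitionistic derivability and $\vdash_c$ for classical derivability, and identify a finite set of sentences with its conjunction.

\subsection{The theories}

For a formula $\varphi(x,y)$, possibly with further free variables, write $\varphi^!(x,y)$ for $\varphi(x,y) \land \forall z\,(\varphi(x,z) \to z = y)$.

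\begin{definition}
The axioms of $\IZFR$, in the language $\{\in,=\}$, are the universal closures of:
\begin{enumerate}
\item Extensionality, and $\in$-Induction for all formulas;
\item Infinity: $\exists a\,(\exists x\,(x \in a) \land \forall x \in a\ \exists y \in a\ x \in y)$;
\item the \emph{comprehension axioms} $\exists b\,\forall y\,(y \in b \leftrightarrow \theta)$, where $\theta$ is one of
\[ y = x \lor y = x', \quad \exists x \in a\ y \in x, \quad y \subseteq a, \quad y \in a \land \varphi, \quad \exists x \in a\ \varphi^!(x,y), \]
for any $\varphi$ in which $b$ is not free.
These are Pairing, Union, Power Set, Separation and Replacement.
\end{enumerate}
$\IZF$ adds the Collection scheme, $\forall x \in a\ \exists y\ \varphi \to \exists b\ \forall x \in a\ \exists y \in b\ \varphi$.
The theory $\ZF$ has the axioms of $\IZFR$, with classical logic.
\end{definition}

This agrees with the usual presentations.
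Our Replacement follows from the usual one applied to $\{x \in a \mid \exists y\,\varphi^!(x,y)\}$.
Replacement and $\in$-Induction give transitive closures, and justify recursions defining a value at $x$ from the values on $\TC(x)$, or at $(x,y)$ from those on $\TC(x) \times \TC(y)$.
In particular we may put $V_x = \bigcup_{y \in x} \pow(V_y)$.
If $a$ witnesses Infinity, then by induction each natural number is a subset of $V_x$ for some $x \in a$; so $\omega$ can be separated from $V_a$.

We need to keep track of finite fragments, so we collect some elementary facts into one finite base theory.
Choose bounded arithmetical formulas $P$, $Q$ such that $\{n \mid \exists y\,P(n,y)\}$ and $\{n \mid \exists y\,Q(n,y)\}$ are disjoint and recursively inseparable, and put
\[ \alpha(n,c) \ :\equiv\ \exists y < c\ \bigl(P(n,y) \land \forall z \le y\ \neg Q(n,z)\bigr). \]

\begin{convention} \label{conv:base}
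Fix a finite set $B$ of axioms of $\IZFR$, containing Extensionality, which proves the following.
\begin{enumerate}
\item[(B1)] There is a least inductive set $\omega$, and it is transitive.
With $0 = \emptyset$, $x+1 = x \cup \{x\}$, the order $\in$, and the usual sum and product, it satisfies the axioms $\mathrm{PA}^-$ of discretely ordered semirings, including trichotomy.
\item[(B2)] $\alpha(n,c) \lor \neg\alpha(n,c)$, for all $n,c \in \omega$.
\item[(B3)] Kleene application $e \cdot d$, defined by a $\Sigma^0_1$ formula, satisfies the laws of a partial combinatory algebra with definition by cases and bijective pairing $e = \pr{e_0,e_1}$.
Some number $e^*$ has $e^* \cdot d$ undefined for all $d$.
\item[(B4)] If $a$ witnesses Infinity, then for each $n \in \omega$ there is a sequence $(x_i)_{i \le n}$ with $x_0 \in a$ and $x_{i+1} \in x_i$ for all $i < n$.
\end{enumerate}
\end{convention}

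Arithmetical formulas are read in $\omega$, and $\bar k$ denotes the $k$th numeral.
By (B1), $B$ proves every true bounded arithmetical sentence, and proves $x \in \bar k \leftrightarrow \bigvee_{i<k} x = \bar\imath$ for each $k$.
A classical model of $B$ is an \emph{$\omega$-model} if every element of its $\omega$ is the value of a numeral.

\subsection{Interpretations}

An \emph{interpretation} $I$ of one finite relational language in another consists of a domain formula $\delta(x)$, and a formula $R^I$ for each relation symbol $R$, including equality if present.
These formulas may contain a parameter variable $p$.
The translation $\varphi^I$ replaces each $R$ by $R^I$ and restricts all quantifiers to $\delta$.
We write $\Str_I(p)$ for the statement that $\delta$ is inhabited and that $=^I$, if present, is a congruence on $\delta$.
Derivations translate along $I$, given $\Str_I$ and the hypothesis $\delta(x)$ for each free variable $x$.
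In set theory tuples can be coded, so nothing is gained by allowing several parameters or domains of tuples.

The \emph{negative translation} $\varphi^\ngt$ puts $\neg\neg$ before each atomic formula, commutes with $\land$ and $\bot$, and renders $\varphi \to \psi$, $\varphi \lor \psi$, $\exists x\,\varphi$, $\forall x\,\varphi$ respectively as
\[ \neg(\varphi^\ngt \land \neg\psi^\ngt), \qquad \neg(\neg\varphi^\ngt \land \neg\psi^\ngt), \qquad \neg\neg\exists x\,\varphi^\ngt, \qquad \neg\exists x\,\neg\varphi^\ngt. \]
Its values are $\neg\neg$-stable, so up to equivalence it also commutes with $\to$ and $\forall$.
We abbreviate $(\varphi^\ngt)^I$ to $\varphi^{\ngt I}$.
An arithmetical sentence $\pi$ is translated in the language of arithmetic, and $\pi^\ngt$ is then read in $\omega$.

\begin{definition} \label{def:interprets}
Let $\Theta \supseteq B$ be an intuitionistic theory, and $F$ a finite set of sentences, both in the language of set theory.
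\begin{enumerate}
\item $\Theta$ \emph{interprets} $F$ if $\Theta \vdash \neg\neg\exists p\,(\Str_I \land F^I)$ for some $I$.
\item $\Theta$ \emph{negatively $\omega$-interprets} $F$ if $\Theta \vdash \neg\neg\exists p\,(\Str_I \land F^{\ngt I} \land \mathrm{Std}_\nu)$ for some $I$ and some formula $\nu(n,x)$, which may contain $p$.
Here $\mathrm{Std}_\nu$ says that for all $n \in \omega$ and all $x$ satisfying $\delta$,
\begin{align*}
(x \in \omega)^{\ngt I} &\to \neg\neg\exists m \in \omega\ \nu(m,x), \\
\nu(0,x) &\to (x = \emptyset)^{\ngt I}, \\
\nu(n+1,x) &\to \neg\neg\exists y\,\bigl(\delta(y) \land \nu(n,y) \land (x = y \cup \{y\})^{\ngt I}\bigr).
\end{align*}
\end{enumerate}
\end{definition}

The first is the usual notion of relative interpretation, relaxed by the outer double negation; this only strengthens our result.
Note that it imposes no condition on the natural numbers.
The second asks for a double-negation model whose natural numbers are counted off by the actual ones.

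\subsection{Intensional set theory}

Realizability and the negative translation both handle Extensionality awkwardly.
Following Friedman \cite{Fri73a} and Krivine \cite{Kri01}, we deal with it once for both.

\begin{definition}
The theory $\Int$ has two binary relations $\eps$ and $\approx$, and no equality.
Write $x \ein y$ for $\exists z\,(z \eps y \land x \approx z)$, and form $\varphi^!$ using $\approx$.
The axioms are the universal closures of the following, with $b$ not free in $\varphi$:
\begin{enumerate}
\item[(I1)] $x \approx y \leftrightarrow (\forall v \eps x\ \exists w \eps y\ v \approx w) \land (\forall w \eps y\ \exists v \eps x\ v \approx w)$;
\item[(I2)] $\forall x\,(\forall y \eps x\ \varphi(y) \to \varphi(x)) \to \forall x\,\varphi(x)$;
\item[(I3)] $\exists a\,(\exists x\,(x \eps a) \land \forall x \eps a\ \exists y \eps a\ x \eps y)$;
\item[(I4)] $\exists b\,(x \eps b \land y \eps b)$;
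\item[(I5)] $\exists b\ \forall x \eps a\ \forall y \eps x\ y \eps b$;
\item[(I6)] $\exists b\ \forall x\,(x \eps b \leftrightarrow x \eps a \land \varphi)$;
\item[(I7)] $\exists b\ \forall c\ \exists d \eps b\ \forall x\,(x \eps d \leftrightarrow x \eps a \land x \ein c)$;
\item[(I8)] $\exists b\ \forall x \eps a\ \forall y\,(\varphi^!(x,y) \to y \ein b)$.
\end{enumerate}
Let $\circ$ be the interpretation with unrestricted domain which reads $\in$ as $\ein$ and $=$ as $\approx$.
\end{definition}

\begin{proposition} \label{prop:extensional}
$\Int$ proves $\Str_\circ$, and $\varphi^\circ$ for each axiom $\varphi$ of $\IZFR$.
\end{proposition}

\begin{proof}
By (I1) and induction on the first argument, $\approx$ is reflexive, symmetric and transitive.
It follows from (I1) that $\ein$ respects $\approx$ on both sides, and that Extensionality holds.
So every formula $\varphi^\circ$ respects $\approx$, and in front of such a formula, quantifiers bounded by $\ein$ and by $\eps$ are interchangeable.
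Hence (I2), (I3) and (I6) give $\in$-Induction, Infinity and Separation.

For the other comprehension axioms, it now suffices to find $b$ with $\theta^\circ(y) \to y \ein b$.
For Pairing, Union and Replacement, this is given by (I4), (I5) and (I8).
For Power Set, use (I7): if $(c \subseteq a)^\circ$, then the corresponding $d$ has the same $\ein$-members as $c$, so $c \approx d \eps b$.
\end{proof}

In $\IZF$, define a relation $\sim$ by recursion (on its truth values, as subsets of $\{0\}$):
\[ x \sim y \ \leftrightarrow\ (\forall v \in x\ \neg\neg\exists w \in y\ v \sim w) \land (\forall w \in y\ \neg\neg\exists v \in x\ v \sim w). \]
Let $J$ be the interpretation with unrestricted domain which reads $\eps$ as $\in$ and $\approx$ as $\sim$.

\begin{proposition}[{Cf.\ \cite{Fri73a}}] \label{prop:negative}
$\IZF \vdash \sigma^{\ngt J}$ for each axiom $\sigma$ of $\Int$.
\end{proposition}

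\begin{proof}
When proving a stable formula, a hypothesis $\neg\neg\, x \in y$ may be replaced by $x \in y$.
So (I1) is the definition of $\sim$, which is itself stable, and (I2) follows from $\in$-Induction.
For (I3)--(I7), take respectively $\omega$, $\{x,y\}$, $\bigcup a$, $\{x \in a \mid \varphi^{\ngt J}\}$ and $\pow(a)$; in the last case, $d$ is $\{x \in a \mid (x \ein c)^{\ngt J}\}$.

For (I8), let $\psi$ be $(\varphi^!)^{\ngt J}$.
By Collection, take $b$ containing a witness for each element of $\{x \in a \mid \exists y\,\psi(x,y)\}$.
If $x \in a$ and $\psi(x,y)$, then some $z \in b$ has $\psi(x,z)$, and its uniqueness clause gives $y \sim z$.
\end{proof}

This last step is the only use of Collection in the paper.

\section{Conditional realizability} \label{sec:realizability}

Throughout this section we reason in $\IZFR$.
Fix a set $q$, and let $U$ be the proposition that $q$ is inhabited.

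\subsection{Definition and soundness}

\emph{Applicative terms} are built from variables and numbers by Kleene application.
Application is strict: if $t \cdot s$ converges, then so do $t$ and $s$.
We use $\lambda$-abstraction as usual, so that $\lambda d.t$ converges and $(\lambda d.t) \cdot d \simeq t$.

\begin{definition}
For an applicative term $t$ and a class $X \subseteq \omega$, put
\[ t \lands X \ :\equiv\ (t\conv \lor U) \land (t\conv \to t \in X). \]
For formulas $\varphi$ of $\Int$ and $e \in \omega$, define $e \Vdash \varphi$ as follows, writing $\rz{\varphi}$ for the class of realizers of $\varphi$:
\begin{align*}
e \Vdash x \eps y &\ :\equiv\ (e,x) \in y, \\
e \Vdash \bot &\ :\equiv\ \bot, \\
e \Vdash \varphi \land \psi &\ :\equiv\ (e_0 \Vdash \varphi) \land (e_1 \Vdash \psi), \\
e \Vdash \varphi \lor \psi &\ :\equiv\ (e_0 = 0 \land e_1 \Vdash \varphi) \lor (e_0 = 1 \land e_1 \Vdash \psi), \\
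e \Vdash \varphi \to \psi &\ :\equiv\ \forall d \in \rz{\varphi}\ \ e \cdot d \lands \rz{\psi}, \\
e \Vdash \forall x\,\varphi &\ :\equiv\ \forall x\,(e \Vdash \varphi), \\
e \Vdash \exists x\,\varphi &\ :\equiv\ \exists x\,(e \Vdash \varphi).
\end{align*}
Finally, define the sets $\rz{x \approx y}$ by recursion, so that $e \Vdash x \approx y$ just if
\begin{align*}
e_0 \cdot r &\lands \{k \mid \exists w\,((k_0,w) \in y \land k_1 \Vdash v \approx w)\} && \text{for all $(r,v) \in x$, and} \\
e_1 \cdot r &\lands \{k \mid \exists v\,((k_0,v) \in x \land k_1 \Vdash v \approx w)\} && \text{for all $(r,w) \in y$.}
\end{align*}
\end{definition}

Here set variables range over all sets, while $d,e,k,r,s$ range over $\omega$.
We write $|a|$ for $\{x \mid \exists r\ (r,x) \in a\}$.
When $U$ is false, this is ordinary number realizability.
When $U$ is true, it asks only for partial correctness.

\begin{lemma} \label{lem:monad}
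The following are provable from $B$.
\begin{enumerate}
\item If $t \lands X$ and $X \subseteq Y$, then $t \lands Y$.
\item If $t \lands X$, and $t'(d) \lands Y$ for all $d \in X$, then $(\lambda d.t') \cdot t \lands Y$.
\item If $t \lands X_x$ for all sets $x$, then $t \lands \bigcap_x X_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, and (3) holds since the condition $t\conv \lor U$ does not mention $x$.
For (2), if $t$ converges then its value $d$ lies in $X$, and $(\lambda d.t') \cdot t \simeq t'(d) \lands Y$.
Now either $t$ converges or $U$ holds, which gives the first conjunct.
For the second, note that if the composite converges, then so does $t$.
\end{proof}

\begin{proposition}[Soundness] \label{prop:soundness}
From a derivation of $\varphi_1,\dots,\varphi_n \vdash \varphi$, one can compute an applicative term $t(d_1,\dots,d_n)$ such that $B$ proves the universal closure of
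\[ \textstyle \bigwedge_i (d_i \Vdash \varphi_i) \to t \lands \rz{\varphi}. \]
\end{proposition}

\begin{proof}
By induction on a natural deduction proof.
A hypothesis is realized by its variable, and $\to$-introduction by abstraction.
The rules for $\forall$, $\exists$-introduction and $\bot$-elimination leave the term unchanged, by Lemma~\ref{lem:monad}(1) and (3).
For the remaining rules, use Lemma~\ref{lem:monad}(2) to evaluate the terms of those premises which discharge no hypothesis.
The resulting values are then paired, projected, tagged or applied, as appropriate.
For $\exists$- and $\lor$-elimination, the value is instead passed to the term of the minor premise; in the latter case, that premise is selected by the tag, which is then removed.
Only the laws (B3) are used.
\end{proof}

\subsection{Realizing Replacement}

The difficulty with Replacement is that a witness unique up to $\approx$ has a proper class of representatives.
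The usual proof collects them using Collection.
Instead, we use the realizer of uniqueness to cut each representative down to bounded size.

\begin{definition}
By recursion on $y$, define the \emph{trimming} $y|s$ for each $s \in \omega$, and the set $K(y)$:
\begin{align*}
y|s &= \bigl\{ \bigl(r,\ v|(s_0 \cdot r)_1\bigr) \bigm| (r,v) \in y,\ s_0 \cdot r\conv \bigr\}, \\
K(y) &= \textstyle \pow\bigl(\omega \times \bigcup_{v \in |y|} K(v)\bigr).
\end{align*}
By the recursion theorem, fix a total recursive function $g$ such that $g(s) = \pr{f_s,f_s}$, where $f_s \cdot r \simeq \pr{r,\,g((s_0 \cdot r)_1)}$.
\end{definition}

\begin{lemma} \label{lem:trim}
If $s \Vdash y \approx y'$, then $y|s \in K(y')$ and $g(s) \Vdash y \approx y|s$.
\end{lemma}

\begin{proof}
By induction on $y$, for all $s$ and $y'$.
Suppose that $(r,v) \in y$, and that $s_0 \cdot r$ converges to $k$.
Then there is $w$ with $(k_0,w) \in y'$ and $k_1 \Vdash v \approx w$.
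By the induction hypothesis,
\begin{equation} \label{eq:trim}
v|k_1 \in K(w) \quad\text{and}\quad g(k_1) \Vdash v \approx v|k_1 .
\end{equation}
Every element of $y|s$ has the form $(r,v|k_1)$ for such $r$, $v$, $k$; so $y|s \in K(y')$.

We check the two clauses for $g(s) \Vdash y \approx y|s$.
First, let $(r,v) \in y$.
Then $s_0 \cdot r\conv \lor U$, and so $f_s \cdot r\conv \lor U$.
If $f_s \cdot r$ converges, then $s_0 \cdot r$ converges to some $k$, and $f_s \cdot r = \pr{r,g(k_1)}$.
This is as required, by \eqref{eq:trim} and since $(r,v|k_1) \in y|s$.
Second, take an element $(r,v|k_1)$ of $y|s$.
Then $f_s \cdot r$ converges to $\pr{r,g(k_1)}$, which is as required, by \eqref{eq:trim} and since $(r,v) \in y$.
\end{proof}

\begin{theorem} \label{thm:realized}
For each axiom $\sigma$ of $\Int$, we have $\IZFR \vdash \forall q\ \exists e \in \omega\ (e \Vdash \sigma)$.
\end{theorem}

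\begin{proof}
In each case we give a realizer independent of the set parameters, which therefore realizes the universal closure.
Write $i$ for $\lambda d.d$.

The two sides of (I1) have the same realizers, so $\pr{i,i}$ realizes it.

For (I2), take a total recursive $h$ with $h(d) \cdot r \simeq d \cdot h(d)$, and let $d$ realize the premise.
We claim that $d \cdot h(d) \lands \rz{\varphi(x)}$ for all $x$.
If this holds for all $y \in |x|$, then $h(d) \Vdash \forall y \eps x\ \varphi(y)$, so it holds for $x$.
The claim follows by induction, and so $\lambda d.\,d \cdot h(d)$ realizes (I2), by Lemma~\ref{lem:monad}(3).

For (I3), put $z_0 = \emptyset$ and $z_{n+1} = \{(0,z_n)\}$; take $a = \{(0,z_n) \mid n \in \omega\}$, with realizer $\pr{0,\lambda r.\pr{0,0}}$.
For (I4), take $b = \{(0,x),(0,y)\}$, with $\pr{0,0}$.
For (I5), take $b = \{0\} \times \bigcup_{x \in |a|} |x|$, with $\lambda r.\lambda s.0$.
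For (I6), take
\[ b = \{(\pr{r,s},x) \mid (r,x) \in a,\ s \Vdash \varphi\}, \]
with $\pr{i,i}$.
This is a subset of $\omega \times |a|$, whatever $\varphi$ may be.
So for (I7) we can take $b = \{0\} \times \pow(\omega \times |a|)$, with $\pr{0,\pr{i,i}}$.

It remains to treat (I8).
For $x \in |a|$ and $e \in \omega$, let $Y(x,e)$ be the class of all $y$ with $e \Vdash \varphi^!(x,y)$.
By Separation, form
\[ A = \{(x,e) \in |a| \times \omega \mid e_1 \cdot e_0\conv \text{ and $Y(x,e)$ is inhabited}\}. \]
Let $(x,e) \in A$, and put $s = e_1 \cdot e_0$.
For any $y,y' \in Y(x,e)$, we have $e_0 \Vdash \varphi(x,y)$ and $e_1 \Vdash \varphi(x,y) \to y \approx y'$; hence $s \Vdash y \approx y'$.
So by Lemma~\ref{lem:trim}, the class
\[ C(x,e) = \{\, y|s \mid y \in Y(x,e) \,\} \]
is contained in $K(y')$ for any $y' \in Y(x,e)$, and is therefore a set.
This set is uniquely determined by $(x,e)$.
By Replacement we may thus form $b = \{0\} \times \bigcup_{(x,e) \in A} C(x,e)$.

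We claim that $\lambda r.\lambda e.\pr{0,g(e_1 \cdot e_0)}$ realizes (I8) with this $b$.
Let $(r,x) \in a$ and $e \Vdash \varphi^!(x,y)$.
Then $e_1 \cdot e_0 \lands \rz{y \approx y}$; in particular, this term converges or $U$ holds.
If it converges to $s$, then $(x,e) \in A$, so $(0,y|s) \in b$.
Also $g(s) \Vdash y \approx y|s$ by Lemma~\ref{lem:trim}, so $\pr{0,g(s)} \Vdash y \ein b$.
\end{proof}

\section{Gluing} \label{sec:gluing}

We now return to the classical metatheory.
Fix a finite set $\Delta \supseteq B$ of axioms of $\IZFR$.

\subsection{A root beneath the definable sets}

\begin{definition}
A \emph{$\Delta$-term} is a formula $\tau(x)$, with no other free variables, such that $\Delta \vdash_c \exists! x\,\tau(x)$.
We use $\Delta$-terms as defined constants, and write $\sigma \prec \tau$ when $\Delta \vdash_c \sigma \in \tau$.
This is a $\Sigma^0_1$ relation on G\"odel numbers.
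Let $\WF(\Delta)$ be the sentence saying that it is well-founded: every non-empty subset of $\omega$ has a $\prec$-minimal element.
\end{definition}

\begin{lemma} \label{lem:reflection}
For each such $\Delta$, the theory $\ZF$ proves $\WF(\Delta)$.
\end{lemma}

\begin{proof}
By the reflection theorem, $\ZF$ proves that $\Delta$ has a transitive model $M$.
Each $\Delta$-term has a value there, and $\sigma \prec \tau$ implies $\sigma^M \in \tau^M$.
\end{proof}

This lemma is a scheme, whose proof needs more of $\ZF$ as $\Delta$ grows.
We therefore set it aside until Theorem~\ref{thm:main}, and meanwhile carry $\WF(\Delta)$ as a hypothesis.

\begin{definition}
Assume $\WF(\Delta)$, and identify provably equal $\Delta$-terms.
By recursion on $\prec$, put
\[ \textstyle G_\tau = \bigl\{(\tau,X) \bigm| X \subseteq \bigcup_{\sigma \prec \tau} G_\sigma\bigr\}, \qquad G = \bigcup_\tau G_\tau, \]
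and write elements of $G$ as $a = (\tau_a,X_a)$.
Call a sentence with parameters in $G$ \emph{provable} if $\Delta$ classically proves the result of replacing each $a$ by $\tau_a$.
Define $G \models \varphi$ as follows.
\begin{enumerate}
\item $G \models a \in b$ just if $a \in X_b$; $G \models a = b$ just if $a = b$; and $G \not\models \bot$.
\item $\land$, $\lor$ and $\exists$ are read in the ordinary way, with $\exists$ ranging over $G$.
\item $G \models \varphi \to \psi$ just if this sentence is provable, and $G \models \varphi$ implies $G \models \psi$.
\item $G \models \forall x\,\varphi(x)$ just if this sentence is provable, and $G \models \varphi(a)$ for all $a \in G$.
\end{enumerate}
\end{definition}

By the completeness theorem, this is forcing at the root of a Kripke model.
Its other nodes are the countable classical models of $\Delta$, and the transition maps send $a$ to the value of $\tau_a$.
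So the sentences holding in $G$ are all provable, and are closed under intuitionistic consequence.

\begin{proposition} \label{prop:gluing}
Assume $\WF(\Delta)$.
\begin{enumerate}
\item $G \models \Delta$.
\item If $G \models a \in \omega$, then $G \models a = \bar k$ for some $k$.
Hence every $\Sigma^0_1$ sentence holding in $G$ is true.
\end{enumerate}
\end{proposition}

\begin{proof}
The axioms in $\Delta$ and their instances are provable, so we need only check the conditions at the root.

For Extensionality, if $G \models \forall y\,(y \in a \leftrightarrow y \in b)$, then $X_a = X_b$; and $\tau_a = \tau_b$, since this sentence is provable.

For $\in$-Induction, suppose that the premise holds in $G$.
Then it is provable, and hence so is $\forall x\,\varphi(x)$.
So if $G \models \varphi(b)$ for all $b \in X_a$, then $G \models \forall y \in a\ \varphi(y)$, and therefore $G \models \varphi(a)$.
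Induction on $\tau_a$ finishes the case.

Next, take a comprehension axiom in $\Delta$, with formula $\theta(y)$ and parameters from $G$.
The axiom and Extensionality give a $\Delta$-term $\tau$ defining $\{y \mid \theta(y)\}$, with each parameter replaced by its term.
Put $X = \{a \in G \mid G \models \theta(a)\}$.
For $a \in X$ the sentence $\theta(a)$ is provable, so $\tau_a \prec \tau$.
Thus $b = (\tau,X)$ lies in $G$, and $G \models \forall y\,(y \in b \leftrightarrow \theta(y))$.

Finally, put $\hat k = (\bar k,\{\hat\imath \mid i < k\})$ and $\hat\omega = (\omega,\{\hat k \mid k \in \omega\})$.
Directly from the clauses, $G$ satisfies that $\hat 0$ is empty, that $\widehat{k+1} = \hat k \cup \{\hat k\}$, and that $\hat\omega$ is inductive.
This gives Infinity, and also the first part of (2), since $G \models \omega \subseteq \hat\omega$.
The second part follows because $B$ refutes each false bounded sentence.
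\end{proof}

\subsection{Realizability in the glued model}

All that we need from the combined construction is recorded in the following notion.

\begin{definition}
An \emph{effective Henkin set} over a non-empty set $D$ of constants is a set $\cH$ of sentences with constants from $D$, such that:
\begin{enumerate}
\item[(H1)] $\cH$ is closed under intuitionistic consequence;
\item[(H2)] for each sentence $\varphi$, exactly one of $\varphi$, $\neg\varphi$ lies in $\cH$;
\item[(H3)] if $\exists x\,\varphi(x) \in \cH$, then $\varphi(a) \in \cH$ for some $a \in D$;
\item[(H4)] if $\chi(\vec a) \in \cH$, and $(\beta_n(\vec x))_n$ is a recursive sequence of formulas with $\chi(\vec x) \vdash \beta_n(\vec x) \lor \neg\beta_n(\vec x)$ for all $n$, then $\{n \mid \beta_n(\vec a) \in \cH\}$ is recursive.
\end{enumerate}
In (H4), the formulas $\chi(\vec x)$ and $\beta_n(\vec x)$ contain no constants.
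\end{definition}

The set $\cH$ itself need not be recursive.
It decides every sentence, but (H4) applies only when infinitely many decisions follow from a single member.

\begin{proposition} \label{prop:henkin-exists}
Assume $\WF(\Delta)$.
Then there is an effective Henkin set, in the language of $\Int$, containing every sentence $\sigma$ for which $\Delta \vdash \forall q\ \exists e \in \omega\ (e \Vdash \sigma)$.
\end{proposition}

\begin{proof}
Take $q = (\bar 1,\emptyset) \in G$.
Then $U$ is provable, but $G \not\models U$.
With constants from $G$, put
\[ \cH = \{\varphi \mid G \models \exists e \in \omega\ (e \Vdash \varphi)\}. \]
This contains the required sentences, since $G \models \Delta$.

For (H1), note that $G \models t\conv \lor U$ implies $G \models t\conv$.
So if $G \models t \lands \rz{\varphi}$, then $\varphi \in \cH$; now apply Proposition~\ref{prop:soundness}.

For (H2), we have $\bot \notin \cH$, so $\varphi$ and $\neg\varphi$ cannot both lie in $\cH$.
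Suppose that $\varphi \notin \cH$.
Then
\[ G \models (\exists d \in \omega\ d \Vdash \varphi) \to U, \]
since the conclusion is provable and the hypothesis does not hold in $G$.
This implies that the nowhere defined index $e^*$ realizes $\neg\varphi$.

Condition (H3) is immediate from the clauses for $\exists$ in $\Vdash$ and in $G$.

For (H4), Proposition~\ref{prop:gluing}(2) gives a number $d$ with $G \models \bar d \Vdash \chi(\vec a)$.
Given $n$, search for a derivation of $\chi \vdash \beta_n \lor \neg\beta_n$, and compute its term $t_n$.
Then for some number $k$,
\[ G \models t_n(\bar d) = \bar k \quad\text{and}\quad G \models \bar k \Vdash \beta_n(\vec a) \lor \neg\beta_n(\vec a). \]
The first sentence is $\Sigma^0_1$, hence true; so we can compute $k$ by evaluating $t_n(d)$.
By the second, $\beta_n(\vec a) \in \cH$ if $k_0 = 0$, and $\neg\beta_n(\vec a) \in \cH$ otherwise.
\end{proof}

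\section{Non-interpretability} \label{sec:endgame}

\subsection{From Henkin sets to \texorpdfstring{$\omega$}{omega}-models}

We begin with two general constructions on an effective Henkin set $\cH$ over $D$.

\begin{lemma} \label{lem:pullback}
Let $I$ be an interpretation, and $p \in D$ a parameter with $\Str_I(p) \in \cH$.
Then $\cH_I = \{\varphi \mid \varphi^I \in \cH\}$ is an effective Henkin set over $\{a \in D \mid \delta(a) \in \cH\}$.
\end{lemma}

\begin{proof}
Conditions (H1)--(H3) hold since $I$ translates derivations, commutes with negation, and sends $\exists x\,\varphi$ to $\exists x\,(\delta(x) \land \varphi^I)$.
For (H4), apply the same condition for $\cH$ to the formula $\chi^I \land \bigwedge_i \delta(x_i) \land \Str_I$ and the sequence $(\beta_n^I)_n$.
\end{proof}

Let $\cM(\cH)$ be the classical structure on $D$ whose true atomic sentences are those in $\cH$.
If the language has equality, we take the quotient by it; it is a congruence by (H1).

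\begin{lemma} \label{lem:truth}
$\cM(\cH) \models \varphi$ just if $\varphi^\ngt \in \cH$.
\end{lemma}

\begin{proof}
By (H1)--(H3), membership in $\cH$ commutes with $\land$, $\neg$ and $\exists$.
The formula $\varphi^\ngt$ is built from atoms and $\bot$ by these alone, and is classically equivalent to $\varphi$.
\end{proof}

The next lemma is Tennenbaum's argument, and is the reason for condition (H4).

\begin{lemma} \label{lem:standard}
Suppose that $B \subseteq \cH$.
If $(c \in \omega) \in \cH$, then $(c = \bar k) \in \cH$ for some $k$.
Consequently $\pi^\ngt \in \cH$ for every true arithmetical sentence $\pi$.
\end{lemma}

\begin{proof}
Suppose there is no such $k$.
Then by (H2) and trichotomy, $(\bar k < c) \in \cH$ for all $k$.
By (B2), we may apply (H4) to $B \land x \in \omega$; so $X = \{n \mid \alpha(\bar n,c) \in \cH\}$ is recursive.

If $P(n,k)$ is true, then $Q(n,z)$ is false for all $z$.
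So $B$ proves $P(\bar n,\bar k) \land \forall z \le \bar k\ \neg Q(\bar n,z)$, and $n \in X$.
If instead $Q(n,k)$ is true, then $B$ proves that any witness $y$ for $\alpha(\bar n,c)$ is below $\bar k$; and it refutes $P(\bar n,\bar\imath)$ for each $i < k$.
So $n \notin X$.
Thus $X$ separates two recursively inseparable sets, which is impossible.

The last statement follows as in Lemma~\ref{lem:truth}, since existential quantifiers over $\omega$ now have numerals as witnesses.
\end{proof}

For the rest of this subsection, let $F \supseteq B$ be a finite set of axioms of $\ZF$.

\begin{definition}
A \emph{companion} of $F$ is a finite set $E \supseteq B$ of axioms of $\IZF$ such that, for some finite $\Sigma \subseteq \Int$, we have $\Sigma \vdash \Str_\circ \land F^\circ$ and $E \vdash \Sigma^{\ngt J}$.
\end{definition}

Every such $F$ has a companion, by Propositions~\ref{prop:extensional} and~\ref{prop:negative}.

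\begin{proposition} \label{prop:omega-model}
Let $\Theta \supseteq B$ be contained in an effective Henkin set $\cH$.
If $\Theta$ interprets a companion of $F$, or negatively $\omega$-interprets $F$, then $F$ has an $\omega$-model.
\end{proposition}

\begin{proof}
In either case, (H2) and (H3) supply a value of the parameter $p$ for which the conjunction in Definition~\ref{def:interprets} lies in $\cH$.
Put $\cH' = \cH_I$.

In the first case, $\cH'$ contains a companion $E$, and hence contains the corresponding $\Sigma^{\ngt J}$.
By Lemmas~\ref{lem:pullback} and~\ref{lem:truth}, the structure $\cM = \cM(\cH'_J)$ satisfies $\Sigma$.
So its quotient $\cN$ by $\approx$, with membership $\ein$, satisfies $F$.
Note that $a \eps b$ holds in $\cM$ just if $(a \in b) \in \cH'$.

Take $w$ with $(w = \omega) \in \cH'$.
By (H1) and (H3), $w$ witnesses (I3) in $\cM$, so its class witnesses Infinity in $\cN$.
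Suppose that $\cN$ has a non-standard natural number.
Then (B4) gives $x_0 \ein w$ with descending $\ein$-chains of every finite length below it.
Replacing each element of a chain in turn by an equivalent one, we may assume that $x_0 \eps w$, and that these are $\eps$-chains.
But by Lemma~\ref{lem:standard}, $(x_0 = \bar k) \in \cH'$ for some $k$; and $B$ proves that there is no descending $\in$-chain of $k+1$ elements below $\bar k$.
So $\cN$ is an $\omega$-model.

In the second case, $\cN = \cM(\cH')$ satisfies $F$ by Lemma~\ref{lem:truth}.
By the last two clauses of $\mathrm{Std}_\nu$ and induction on $k$, any $c$ in its domain with $\nu(\bar k,c) \in \cH$ satisfies $\cN \models c = \bar k$.
If $\cN \models c \in \omega$, then the first clause and Lemma~\ref{lem:standard}, applied to $\cH$, give such a $k$.
So again $\cN$ is an $\omega$-model.
\end{proof}

\subsection{The main theorem}

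To apply G\"odel's theorem, we package the argument so far as a single sentence.

\begin{definition} \label{def:certifies}
Let $F \supseteq B$ be a finite set of axioms of $\ZF$, and $\pi$ an arithmetical sentence.
A finite set $\Delta \supseteq B$ of axioms of $\IZFR$ \emph{certifies} $(F,\pi)$ if there are finite sets $\Sigma$ of axioms of $\Int$, and $\Gamma \supseteq B$ of axioms of $\IZFR$, such that:
\begin{enumerate}
\item $\Delta \vdash \forall q\ \exists e \in \omega\ (e \Vdash \sigma)$ for each $\sigma \in \Sigma$;
\item $\Sigma \vdash \Str_\circ \land \Gamma^\circ$;
\item $\Gamma + \pi^\ngt$ interprets a companion of $F$, or negatively $\omega$-interprets $F$.
\end{enumerate}
\end{definition}

This asserts the existence of finitely many formulas and derivations, so it is a $\Sigma^0_1$ relation of $\Delta$, $F$ and $\pi$.

\begin{proposition} \label{prop:single}
For all $\Delta$, $F$ and $\pi$: if $\Delta$ certifies $(F,\pi)$, and $\WF(\Delta)$ and $\pi$ are true, then $F + \WF(\Delta) + \pi$ is classically consistent.
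\end{proposition}

\begin{proof}
By Proposition~\ref{prop:henkin-exists}, some effective Henkin set contains $\Sigma$.
Pulling it back along $\circ$ gives an effective Henkin set containing $\Gamma$, and hence also $\pi^\ngt$, by Lemma~\ref{lem:standard}.
So by Proposition~\ref{prop:omega-model}, $F$ has an $\omega$-model $\cN$.
Arithmetical formulas are absolute to $\cN$, so it satisfies $\pi$ and computes $\prec$ correctly.
A non-empty subset of its $\omega$ with no $\prec$-minimal element would give an actual such set; so $\cN$ also satisfies $\WF(\Delta)$.
\end{proof}

Proposition~\ref{prop:single} is one theorem of $\ZF$, and not a scheme.
The structure $G$ and all the Henkin sets and models derived from it are sets, Proposition~\ref{prop:soundness} is a statement about derivations, and Lemma~\ref{lem:reflection} has not been used.

\begin{convention} \label{conv:W}
Fix a finite set $W \supseteq B$ of axioms of $\ZF$ which classically proves Proposition~\ref{prop:single}, the recursive clauses for arithmetical truth, and the finitely axiomatisable theory $\mathrm{I}\Sigma_1$ read in $\omega$.
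Fix also a companion $E$ of $W$.
\end{convention}

\begin{theorem} \label{thm:main}
Let $\Pi$ be a set of arithmetical sentences such that $\ZF + \Pi$ is consistent.
Then $\IZFR + \{\pi^\ngt \mid \pi \in \Pi\}$ neither interprets $E$ nor negatively $\omega$-interprets $W$.
\end{theorem}

\begin{proof}
Suppose that it does one or the other.
The derivation uses only finitely many axioms.
So the same holds of $\Gamma + \pi^\ngt$, for some finite set $\Gamma \supseteq B$ of axioms of $\IZFR$ and some finite conjunction $\pi$ from $\Pi$.
By Proposition~\ref{prop:extensional}, there is a finite $\Sigma$ satisfying condition (2) of Definition~\ref{def:certifies}.
By Theorem~\ref{thm:realized}, there is then a finite $\Delta \supseteq B$ satisfying condition (1).
So $\Delta$ certifies $(W,\pi)$.

This is a true $\Sigma^0_1$ sentence, so $W$ proves it.
Let $S$ be the classical theory $W + \WF(\Delta) + \pi$.
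By Convention~\ref{conv:W}, $S$ proves Proposition~\ref{prop:single} together with all its hypotheses at $(\Delta,W,\pi)$; that is, $S$ proves its own consistency.
By G\"odel's second incompleteness theorem, $S$ is inconsistent.
But by Lemma~\ref{lem:reflection}, every axiom of $S$ is a theorem of $\ZF + \Pi$.
\end{proof}

Taking $\Pi$ empty, and recalling that $E$ is a finite fragment of $\IZF$, we obtain:

\begin{corollary}
If $\ZF$ is consistent, then $\IZF$ is not interpretable in $\IZFR$, even one finite fragment at a time.
In particular, $\IZFR$ does not prove that there is a set with two binary relations satisfying $E$ and the equality axioms. \qed
\end{corollary}

\subsection{Comparison with consistency strength} \label{sec:comparison}

For classical theories such as the recursively axiomatised extensions of $\ZF$, interpretability and consistency are tightly linked.
By the Orey--H\'ajek characterisation, one such theory interprets another just if it proves the consistency of each of its finite fragments; see \cite{Lin97}.

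Theorem~\ref{thm:main} shows that this link fails intuitionistically.
Take $\Pi$ to consist of all arithmetical theorems of $\ZF$.
The resulting extension of $\IZFR$ proves each finite fragment of $\IZF$ consistent, and still does not interpret $E$.
So the obstruction we have found survives the addition of every consistency statement that $\ZF$ can prove.

For the same reason, the theorem does not show that $\ZF$ proves $\IZFR$ consistent.
Our model is built from $\WF(\Delta)$, which already implies the classical consistency of $\Delta$.
What the theorem does show is that any proof of equiconsistency must go beyond the two kinds of reduction in Definition~\ref{def:interprets}.

\subsection{History and related work}

The independence of Collection from Replacement is due to Friedman and \v{S}\v{c}edrov \cite{FS85}; see also Goodman \cite{Goo85}.
The former paper also states that the two theories have different provably recursive functions.
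We make no use of that result.
In the predicative setting, Rathjen \cite{Rat05} showed by ordinal analysis that Replacement and Strong Collection give the same proof-theoretic strength.
Analogous questions arise for type theories with an impredicative sort of propositions; see Rathjen \cite{Rat12} and Carneiro \cite{Car26}.
We know of no earlier treatment of interpretability between $\IZFR$ and $\IZF$.

The construction of Section~\ref{sec:gluing} is a version of the slash of Friedman \cite{Fri73b} and Myhill \cite{Myh73}, taken over a classical theory.
Its identification with gluing is due to \v{S}\v{c}edrov and Scott \cite{SS82}, and Kripke models of $\IZFR$ already appear in \cite{FS85}.
Passing to a finite fragment, so that reflection makes a gluing argument available inside a formal theory, is the method of Makkai's proof of the rule of countable choice, as presented by Forssell, Lumsdaine and Swan \cite{FLS26}.

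With $U$ false, the realizability of Section~\ref{sec:realizability} is essentially that of Friedman \cite{Fri73b} and McCarty \cite{McC86}.
Inside $G$, it requires realizers to be provably partially correct.
In this it resembles Beeson's formalised provable realizability \cite{Bee75}, and also modified realizability, with the classical nodes supplying the potential realizers; compare van Oosten \cite{vO97}.
We have not seen the trimming argument of Lemma~\ref{lem:trim} in the literature.

That Tennenbaum's theorem excludes non-standard models under Church's thesis and Markov's principle was observed by McCarty \cite{McC88}.
Finally, the use of G\"odel's theorem together with a true $\Pi^1_1$ hypothesis follows the pattern of Friedman's incompleteness theorem for $\omega$-models, for which see \cite[\S VIII.5]{Sim09}.

\end{document}
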